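\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[The least gradient problem on general domains]{Existence and uniqueness in the least gradient problem for unbounded domains and data of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

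\begin{document}

\begin{abstract}
We consider the least gradient problem for an arbitrary metric integrand on an open set with locally Lipschitz boundary, bounded or not. We prove that all boundary data continuous outside a given set $D$ admit a solution if and only if $D$ has surface measure zero and almost every boundary point has local barriers. No growth or integrability of the data and no condition on the domain at infinity are needed. Uniqueness, in contrast, is decided at infinity. In the isotropic case, for a connected boundary with barriers at every point, it holds for all continuous data if and only if the domain is $1$-parabolic. In particular, it fails on every unbounded strictly convex domain.
\end{abstract}

\maketitle

\section{Introduction}

Given an open set $\Omega\subset\R^N$ and a family of norms $\phi(x,\cdot)$, the least gradient problem reads
\begin{equation}\label{problem}\tag{LGP}
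\min\Big\{\int_\Omega\phi(x,Du):\ u\in BV(\Omega),\ u|_{\bO}=f\Big\}.
\end{equation}
It arises in conductivity imaging \cite{JMN} and in optimal design; see the monograph \cite{GM}. We require the boundary values to be attained as a trace. When $\Omega$ is unbounded or $f$ is not integrable, the energy may be infinite, and minimality refers to compactly supported perturbations.

For bounded $\Omega$ and continuous $f$, the isotropic problem was solved by Sternberg, Williams and Ziemer \cite{SWZ} under a mean curvature condition. Jerrard, Moradifam and Nachman \cite{JMN} treated general $\phi$ under a barrier condition. Our starting point is the paper of G\'orny \cite{Gor}, which goes beyond this setting and leads to three questions.

(1) \emph{How large may the discontinuity set of $f$ be?} By \cite[Theorems 3.1 and 3.7]{Gor}, solutions exist on suitable bounded domains if $f\in L^1(\bO)$ is continuous $\Ha^{N-1}$-a.e.\ and $\phi$ is a strictly convex norm or is sufficiently regular. Kline \cite{Kli}, building on \cite{LMSS}, proved a version of this for bounded domains in metric measure spaces. Meyer \cite{Mey} replaced continuity by $BV$ or fractional Sobolev regularity on bounded $C^2$ domains of positive mean curvature. In the opposite direction, particular fat Cantor sets give data with no solution in the disc \cite{ST} and in smooth bounded planar domains \cite{Dos}.

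(2) \emph{Which unbounded domains and unbounded data are admissible?} In \cite[Theorem 4.2 and Corollary 4.3]{Gor} the domain is strictly convex, the data are locally bounded and a.e.\ continuous, and the proofs are given for the Euclidean norm. Convexity is a global restriction, and without it the boundary data need not control the solutions at all (Example \ref{ex:halfspace}).

(3) \emph{When is the solution on an unbounded domain unique?} For strictly convex domains, \cite[Theorem 4.14]{Gor} gives uniqueness if $f\in C_0(\bO)$. By \cite[Example 4.16]{Gor}, it can fail for bounded continuous data on a planar domain containing a cone.

The aim of this paper is to answer these questions by necessary and sufficient conditions. The first two are settled by Theorem \ref{thm:main}. Let $\Omega$ be any open set with locally Lipschitz boundary, $\phi$ any continuous family of norms, and $D\subset\bO$ a Borel set. Then \emph{every} $f:\bO\to\R$ which is continuous at the points outside $D$ admits a solution if and only if
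\[
\Ha^{N-1}(D)=0\qquad\text{and}\qquad \Ha^{N-1}\text{-a.e.\ point of }\bO\text{ is regular}.
\]
Regularity (Definition \ref{def:regular}) is a local property. It holds at all boundary points in each of the following cases: under the barrier condition; for every norm on a strictly convex domain; and for the Euclidean norm on a $C^2$ domain whose mean curvature is positive on a dense set. Thus the existence theorems of \cite{Gor} hold without boundedness or convexity of $\Omega$, without strict convexity or smoothness of $\phi$, and without even local integrability of $f$. Moreover, on no domain can any set of positive measure be allowed as the discontinuity set. Our construction also carries Meyer's theorem over to unbounded domains (Corollary \ref{cor:bv}).

The third question is the subject of Section \ref{sec:unbounded}. Call $\Omega$ parabolic if it can be exhausted by bounded sets whose relative perimeters tend to zero. Theorem \ref{thm:unique} states that, for the Euclidean norm and a connected regular boundary, uniqueness holds for all continuous data if and only if $\Omega$ is parabolic. It then holds for all data with $\Ha^{N-2}$-null discontinuity set. The negative half is proved for every $\phi$ (Theorem \ref{thm:nonunique}): if $\Omega$ is not parabolic, a single smooth bounded datum has a continuum of solutions.

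As in \cite{SWZ,LMSS,Kli}, we build solutions from their superlevel sets. The set where approximate solutions diverge is itself minimal, a fact familiar from Miranda's generalised solutions of the minimal surface equation (see \cite[Chapter 16]{Giu}). On a general domain we cannot classify such sets. Instead, we use the complement of the divergence set as a barrier for the very approximations which produced it, and this forces it to be empty. The negative results rest on rapidly oscillating data, for which the Dirichlet condition has almost no effect away from the boundary.

\section{Preliminaries}

\subsection{Least gradient functions}

Throughout, $N\ge2$ and $\Omega\ne\R^N$ is a nonempty open set which, near each boundary point and in suitable coordinates, is the epigraph of a Lipschitz function. We write $\nu$ for its outer normal and $B_R=B(0,R)$. A \emph{metric integrand} is a continuous function $\phi:\overline\Omega\times\R^N\to[0,\infty)$ such that every $\phi(x,\cdot)$ is a norm. On each bounded set we have $\lambda|\xi|\le\phi(x,\xi)\le\Lambda|\xi|$, with positive constants depending on that set. We put
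\[
|Du|_\phi=\phi\Big(x,\frac{dDu}{d|Du|}\Big)|Du|,\qquad \sigma=\phi(x,\nu)\,\Ha^{N-1}|_{\bO}.
\]
The $\phi$-total variation is convex and lower semicontinuous, and it satisfies the coarea formula \cite{AB}. For the standard theory of $BV$ functions we refer to \cite{AFP,Giu}. We write $u\in BV_{loc}(\overline\Omega)$ if $u\in BV(\Omega\cap B_R)$ for all $R$. Such a function has a trace $Tu\in L^1_{loc}(\bO)$. We use the notion of solution from \cite[Definition 4.1]{Gor}.

\begin{definition}
A function $u\in BV_{loc}(\Omega)$ is of \emph{$\phi$-least gradient} if $|Du|_\phi(K)\le|D(u+v)|_\phi(K)$ for every $v\in BV(\Omega)$ with compact support $K\subset\Omega$. It is a \emph{solution with datum $f$} if in addition, for $\Ha^{N-1}$-a.e.\ $x\in\bO$,
\[
\lim_{r\to0}r^{-N}\int_{\Omega\cap B(x,r)}|u(y)-f(x)|\,dy=0 .
\]
\end{definition}

The next result follows from \cite[Theorem 1]{BGG} and its anisotropic version \cite[Theorem 3.19]{Maz}, applied on smooth open sets exhausting $\Omega$.

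\begin{proposition}\label{prop:bgg}
If $u$ is of $\phi$-least gradient, then so is $\chi_{\{u>t\}}$ for a.e.\ $t$.
\end{proposition}

\subsection{Minimal sets and barriers}

Let $\Se$ be the family of sets $E\subset\Omega$ with $\chi_E\in BV_{loc}(\overline\Omega)$. All competitors below are taken from $\Se$. For $E\in\Se$ and Borel $U\subset\R^N$ we write
\[
P(E,U)=|D\chi_E|_\phi(U\cap\Omega),\qquad P(E)=P(E,\R^N),\qquad TE=\{T\chi_E=1\}\subset\bO,
\]
and $P_E$ for the measure $P(E,\cdot)$. The closed set $\spt E$ consists of those $x\in\R^N$ for which $|E\cap B(x,r)|>0$ for all $r>0$. Inclusions between members of $\Se$ are understood up to Lebesgue null sets, and inclusions involving traces up to $\sigma$-null sets. We put $E^c=\Omega\setminus E$, and $A^c=\bO\setminus A$ for $A\subset\bO$. By $E_j\to E$ we mean $|(E_j\sd E)\cap B_R|\to0$ for all $R$; the meaning of $A_j\to A$ is the same, with $\sigma$ in place of Lebesgue measure.

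For measurable $A\subset\bO$ consider the Radon measure
\[
J_A(E,U)=P(E,U)+\sigma\big(U\cap(TE\sd A)\big).
\]
Since $\phi$ is even and the perimeter is submodular,
\begin{gather}
J_{A^c}(E^c,\cdot)=J_A(E,\cdot),\label{eq:sym}\\
J_A(E\cap F,\cdot)+J_{A'}(E\cup F,\cdot)\le J_A(E,\cdot)+J_{A'}(F,\cdot)\qquad\text{if }A\subset A'.\label{eq:sub}
\end{gather}
The boundary part of \eqref{eq:sub} is checked pointwise.

\begin{definition}
A set $E\in\Se$ is \emph{$A$-minimal in} an open set $U\subset\R^N$ if $J_A(E,K)\le J_A(F,K)$ whenever $K\subset U$ is compact and $E\sd F\subset K$. For $U=\R^N$ we say that $E$ is \emph{$A$-minimal}. We call $E$ \emph{minimal} if it is $TE$-minimal.
\end{definition}

Let $E$ be $A$-minimal in $B(x,R)$ and let $F\in\Se$. Replacing $E$ by $F$ inside $B=B(x,r)$ gives, for a.e.\ $r<R$,
\begin{equation}\label{eq:glue}
J_A(E,B)\le J_A(F,B)+\Lambda\Ha^{N-1}\big((E\sd F)\cap\partial B\big).
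\end{equation}
Take $F=\emptyset$, set $m(r)=|E\cap B(x,r)|$, and apply the isoperimetric inequality in $\R^N$ to $E\cap B$. For a.e.\ $r<R$ we get
\begin{equation}\label{eq:ode}
P(E,B)+m(r)^{1-1/N}\le\kappa\big(\sigma(A\cap B)+m'(r)\big),\qquad\kappa=\kappa(N,\lambda,\Lambda).
\end{equation}
In particular, there are constants $L_k$, independent of $A$ and $E$, such that
\begin{equation}\label{eq:bound}
P(E,B_k)\le L_k\qquad\text{if $E$ is $A$-minimal in }B_{k+1}.
\end{equation}
Only the competitors $E\setminus B_r$ are needed for this bound.

\begin{definition}\label{def:regular}
A bounded set $C\in\Se$ is a \emph{barrier} if $P(C)\le P(F)+\sigma(TC\setminus TF)$ for all $F\subset C$. A point $x\in\bO$ is \emph{regular} if for every $r>0$ there are a barrier $C$ and $\rho>0$ with $\Omega\cap B(x,\rho)\subset C\subset B(x,r)$.
\end{definition}

This is a weak form of the barrier condition of \cite{JMN}; see Proposition \ref{prop:examples}. Every bounded minimal set is a barrier. If $C$ is a barrier and $U\supset\overline C$ is bounded, then $J_{TC}(C,U)\le J_{TC}(C\cap E,U)$ for all $E\in\Se$. Hence \eqref{eq:sub} and \eqref{eq:sym} give
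\begin{equation}\label{eq:barrier}
J_A(E\cup C,U)\le J_A(E,U)\ \text{ if }TC\subset A,\qquad
J_A(E\setminus C,U)\le J_A(E,U)\ \text{ if }TC\subset A^c.
\end{equation}

\subsection{Technical lemmas}

The first lemma says that any loss of trace in a limit is paid for by a loss of perimeter. It is close in spirit to the trace inequality of Anzellotti and Giaquinta \cite{AG}.

\begin{lemma}\label{lem:lsc}
Let $E_j,E\in\Se$, $E_j\to E$, and $0\le\zeta\in C_c^\infty(\R^N)$. Then
\[
\int\zeta\,dP_E\le\liminf_{j\to\infty}\Big(\int\zeta\,dP_{E_j}-\int_{TE_j\sd TE}\zeta\,d\sigma\Big).
\]
Consequently, if $A_j\to A$ and $U$ is open, then $J_A(E,U)\le\liminf_jJ_{A_j}(E_j,U)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. There is a smooth vector field $X$ with $X(x)\cdot\xi\le\phi(x,\xi)$ on $\overline\Omega\times\R^N$ and
\[
\int_{\bO}\zeta\,\big(\phi(x,\nu)-X\cdot\nu\big)\,d\Ha^{N-1}<\eps.
\]
Indeed, by Lusin's theorem $\nu$ is continuous on a compact set which nearly exhausts $\bO\cap\operatorname{supp}\zeta$. Near each point of this set take a constant vector, of dual norm less than one, whose product with $\nu$ is close to $\phi(x,\nu)$. Then glue these vectors by a partition of unity.

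Choose a smooth $\eta:\R^N\to[0,1]$ with $\eta=1$ on $\bO$ and $\int\zeta\eta\,dP_E<\eps$. For $G_j=E_j\sd E$ we have $P_{G_j}\le P_{E_j}+P_E$, so the Gauss--Green formula yields
\[
\int_{TG_j}\zeta\,d\sigma\le\eps+\int_{G_j}\dv(\zeta\eta X)\,dx+\int_\Omega\zeta\eta X\cdot dD\chi_{G_j}\le2\eps+o(1)+\int\zeta\eta\,dP_{E_j}.
\]
Together with $\int\zeta(1-\eta)\,dP_E\le\liminf_j\int\zeta(1-\eta)\,dP_{E_j}$, this proves the first claim. The second follows from $TE\sd A\subset(TE\sd TE_j)\cup(TE_j\sd A_j)\cup(A_j\sd A)$ on letting $\zeta\uparrow\chi_U$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $E_j$ be $A_j$-minimal in $B_{R_j}$, where $R_j\to\infty$. Then, along a subsequence, $E_j\to E\in\Se$ and
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\big(J_{A_j}(E_j,B(x,r))-J_{A_j}(F,B(x,r))\big)\le0
\end{equation}
for every $F\in\Se$, every $x$, and a.e.\ $r$ such that $E\sd F\Subset B(x,r)$. If $A_j\to A$, then $E$ is $A$-minimal.
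\end{lemma}

\begin{proof}
By \eqref{eq:bound} we may assume that $\sum_j|(E_j\sd E)\cap B_R|<\infty$ for all $R$, with $E\in\Se$. Then $\Ha^{N-1}((E_j\sd E)\cap\partial B(x,r))\to0$ for every $x$ and a.e.\ $r$, and \eqref{eq:glue} gives \eqref{eq:limsup}. The last assertion follows from \eqref{eq:limsup} and Lemma \ref{lem:lsc}.
\end{proof}

\begin{lemma}\label{lem:density}
Let $U\subset\R^N$ be open.
\begin{enumerate}
\item[(i)] Let $E$ be $A$-minimal and $\sigma(A\cap U)=0$. If $x\in\spt E$ and $B(x,r)\subset U\cap B_R$, then $|E\cap B(x,r)|\ge cr^N$, where $c=c(N,\phi,R)>0$. In particular, $\spt E\cap U\cap\bO\subset TE$.
\item[(ii)] Let $E_j$ be $A_j$-minimal, $\sigma(A_j\cap U)=0$ and $E_j\to E$. Then each compact subset of $U\setminus\spt E$ is disjoint from $\spt E_j$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $m>0$, so \eqref{eq:ode} gives $(m^{1/N})'\ge1/(\kappa N)$. The inclusion follows because $E$ has density zero at a.e.\ point of $(TE)^c$. If (ii) failed, points $x_j\in\spt E_j$ would accumulate at some $x\in U\setminus\spt E$, contradicting the uniform bound in (i).
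\end{proof}

The last lemma connects solutions with minimal sets. For the Euclidean norm on bounded domains, related statements are found in \cite{Gor2}.

\begin{lemma}\label{lem:levels}
Let $u$ be a solution with a measurable datum $f$. Then for a.e.\ $t$ the set $E=\{u>t\}$ belongs to $\Se$, is minimal, and satisfies $TE=\{f>t\}$.
\end{lemma}

\begin{proof}
Take $t$ as in Proposition \ref{prop:bgg} and such that $\sigma(\{f=t\})=0$. Let $F\in\Se$ and let $\psi:\Omega\to[0,1]$ be Lipschitz with compact support. Comparison of $\chi_E$ with $(1-\psi)\chi_E+\psi\chi_F$ gives
\begin{equation}\label{eq:psi}
\int\psi\,d|D\chi_E|_\phi\le\int\psi\,dP_F+\int_{E\sd F}\phi(x,\nabla\psi)\,dx.
\end{equation}
Given $\zeta\in C_c^\infty(\R^N;[0,1])$, write it as a finite sum $\zeta_0+\sum_{i\ge1}\zeta_i$ of nonnegative smooth functions, where $\zeta_0$ vanishes near $\bO$ and $\zeta_i$ is supported in a chart in which $\Omega=\{x_N>h_i(x')\}$. On $\Omega$ put
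\[
\psi_k=\zeta_0+\sum_{i\ge1}\zeta_i\,\theta\big(k(x_N-h_i(x'))\big),\qquad\theta(s)=\min\{1,(s-1)_+\}.
\]
Then $\psi_k\uparrow\zeta$ and $\nabla\psi_k$ is bounded in $L^1(\Omega)$. Hence \eqref{eq:psi} with $F=\emptyset$ shows that $E\in\Se$. The boundary condition and Chebyshev's inequality give $TE=\{f>t\}$.

For $G\in\Se$, the functions $\chi_G(x',h_i(x')+s)$ converge to the trace in $L^1_{loc}$ as $s\to0$ outside a null set. Therefore
\[
\limsup_{k\to\infty}\int_G\phi(x,\nabla\psi_k)\,dx\le\int_G\phi(x,\nabla\zeta)\,dx+\int_{TG}\zeta\,d\sigma.
\]
If $G=E\sd F$ is bounded and $\zeta=1$ near $\overline G$, then \eqref{eq:psi} becomes, in the limit, $\int\zeta\,dP_E\le\int\zeta\,dP_F+\sigma(TE\sd TF)$. So $E$ is minimal.
\end{proof}

\section{Results for discontinuous boundary data}\label{sec:discontinuous}

In this section $\Omega$ may be bounded or unbounded, and $\phi$ is an arbitrary metric integrand.

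\subsection{Existence theorems}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a Borel set $D\subset\bO$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every $f:\bO\to\R$ which is continuous at each point of $\bO\setminus D$ admits a solution.
\item[(b)] Every Borel $f:\bO\to[0,1]$ with bounded support which is continuous at each point of $\bO\setminus D$ admits a solution.
\item[(c)] $\Ha^{N-1}(D)=0$, and $\Ha^{N-1}$-a.e.\ point of $\bO$ is regular.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is proved in Section \ref{sec:necessity}. The implication (c)$\Rightarrow$(a) is an immediate consequence of the next theorem, which has no geometric hypothesis.

\begin{theorem}\label{thm:construction}
For every measurable $f:\bO\to\R$ there is a function $u\in BV_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ of $\phi$-least gradient such that:
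\begin{enumerate}
\item[(i)] the set $\{u>t\}$ is $\{f>t\}$-minimal for every $t\in\R$;
\item[(ii)] $\operatorname{ess\,lim}_{y\to x}u(y)=f(x)$ at every regular point $x$ at which $f$ is continuous;
\item[(iii)] if $f\in L^1_{loc}(\bO)$, then $u\in BV_{loc}(\overline\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We first define a function $g$ which will select among minimisers. Let $\Gamma$ be the set of regular continuity points of $f$. For $x\in\Gamma$ choose $r$ such that $f$ is bounded in $B(x,3r)$, and a barrier between $\Omega\cap B(x,\rho)$ and $B(x,r)$. Countably many of the balls $B(x,\rho)$ cover $\Gamma$. Let $C_1,C_2,\dots$ be the corresponding barriers and $W=\bigcup_iC_i$.

Let $\pi:\Omega\to\bO$ be a Borel map with countable range and $|\pi(y)-y|\le2\dist(y,\bO)$. Then $|\pi(y)-x|\le3|y-x|$ for all $x\in\bO$. Put $g=f\circ\pi$ on $W$ and $g=0$ on $\Omega\setminus W$. Then $g$ has essential limit $f(x)$ at each $x\in\Gamma$. Moreover, $g$ is bounded on each $C_i$ and $f$ is bounded on each $TC_i$.

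2. Write $A_t=\{f>t\}$. For $t\in\mathbb Q\setminus\{0\}$ and $n\in\mathbb N$, minimise $J_{A_t}(E,B_{n+1})$ under the constraint
\[
E\subset B_n\quad\text{if }t>0,\qquad\qquad E^c\subset B_n\quad\text{if }t<0.
\]
By Lemma \ref{lem:lsc}, the minimisers form a nonempty compact family. Among them, choose $E_{t,n}$ which minimises
\[
I_t(E)=\int_{E\cap B_n}(\arctan t-\arctan g)\,dx.
\]
These sets are nested. Indeed, let $s<t$. The set $E_{t,n}\cap E_{s,n}$ is admissible at level $t$, and $E_{t,n}\cup E_{s,n}$ is admissible at level $s$. By \eqref{eq:sub}, both are minimisers. For $G=E_{t,n}\setminus E_{s,n}$ it follows that
\[
\int_G(\arctan t-\arctan g)\,dx\le0\le\int_G(\arctan s-\arctan g)\,dx,
\]
so $|G|=0$. By Lemma \ref{lem:compact} and a diagonal argument, along a subsequence $E_{t,n}\to E_t$ for all $t\in\mathbb Q\setminus\{0\}$. The set $E_t$ is $A_t$-minimal and decreases as $t$ increases.

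3. Let $C$ be a barrier. We claim that
\begin{equation}\label{eq:inclusion}
\begin{aligned}
C\subset E_t&\quad\text{if $f>t$ on $TC$ and $g>t$ on $C$},\\
C\subset E_t^c&\quad\text{if $f<t$ on $TC$ and $g<t$ on $C$}.
\end{aligned}
\end{equation}
Let $n$ be so large that $C\subset B_n$. In the first case $E_{t,n}\cup C$ is a minimiser by \eqref{eq:barrier}, and it has a smaller value of $I_t$ unless $C\subset E_{t,n}$. In the second case we use $E_{t,n}\setminus C$. Letting $n\to\infty$ proves the claim.

4. The main point is that $M=\bigcap_tE_t$ is null. Since $f$ is finite, $A_t\to\emptyset$ as $t\to\infty$. Hence $M$ is $\emptyset$-minimal by Lemma \ref{lem:compact}, and $M^c$ is $\bO$-minimal by \eqref{eq:sym}. By \eqref{eq:inclusion}, $M$ is disjoint from every $C_i$, so $g=0$ a.e.\ on $M$.

Let $E=E_{1,n}$. By \eqref{eq:sub}, with all measures evaluated on $B_{n+1}$,
\[
J_{A_1}(E\setminus M)+J_{\bO}(E\cup M^c)\le J_{A_1}(E)+J_{\bO}(M^c).
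\]
As $E\subset B_n$, the minimality of $M^c$ gives $J_{\bO}(M^c)\le J_{\bO}(E\cup M^c)$. Thus $E\setminus M$ is also a minimiser at level $1$, and therefore
\[
0\ge I_1(E)-I_1(E\setminus M)=|E\cap M|\arctan1.
\]
Letting $n\to\infty$ we obtain $|E_1\cap M|=0$. But $M\subset E_1$, so $|M|=0$. The same argument applied to the complements, with $E_{-1,n}^c$ in place of $E_{1,n}$, shows that $\bigcap_tE_t^c$ is null.

5. Put $u(y)=\sup\{t\in\mathbb Q\setminus\{0\}:y\in E_t\}$. By Step 4 and Lemma \ref{lem:density}(ii) with $U=\Omega$, we have $u\in L^\infty_{loc}(\Omega)$. For real $t$ we have $\{u>t\}=\bigcup_{s>t}E_s$ and $A_t=\bigcup_{s>t}A_s$, so Lemma \ref{lem:compact} gives (i). By \eqref{eq:bound} and the coarea formula, $u\in BV_{loc}(\Omega)$. Integrating the minimality of the superlevel sets over $t$ shows that $u$ is of $\phi$-least gradient.

If $x\in\Gamma$ and $s<f(x)<t$ are nonzero rationals, apply \eqref{eq:inclusion} to a small barrier at $x$. It gives $s\le u\le t$ a.e.\ near $x$, which proves (ii).

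6. Finally, let $f\in L^1_{loc}(\bO)$ and fix $k$. Put $a(t)=\sigma(A_t\cap B_{k+1})$ and $m(r)=|\{u>t\}\cap B_r|$. If $m'>a(t)$ a.e.\ in $(k,k+1)$, then $m>0$ there, and \eqref{eq:ode} implies $m(k+1)\ge(2\kappa N)^{-N}$. By Step 4 this is false for all $t$ larger than some $t_0$. For such $t$ we may use \eqref{eq:ode} at a radius $r\in(k,k+1)$ with $m'(r)\le a(t)$, and we obtain
\[
P(\{u>t\},B_k)+|\{u>t\}\cap B_k|\le\kappa'a(t)
\]
with $\kappa'$ independent of $t$. The right-hand side is integrable over $(t_0,\infty)$. Very negative levels are treated by passing to complements, and the remaining levels by \eqref{eq:bound}. The coarea formula gives (iii).
\end{proof}

\begin{remark}
If $\Omega$ is bounded and $f\in L^1(\bO)$, then $u\in BV(\Omega)$ by (iii). By (i) and the coarea formula, $u$ minimises $\int_\Omega|Dv|_\phi+\int_{\bO}|Tv-f|\,d\sigma$. In this case the solution in Theorem \ref{thm:main}(a) is therefore a minimiser of \eqref{problem} in the usual sense.
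\end{remark}

\subsection{Necessity of the assumptions}\label{sec:necessity}

We will twice use the following fact. If $Y\subset\bO$ is a bounded Borel set and $\theta\in[0,1]$, then there are Borel sets $Y^j\subset Y$ such that
\begin{equation}\label{eq:mix}
\sigma(Y^j)=\theta\sigma(Y),\qquad\sigma(Y^j\cap A)\to\theta\sigma(Y\cap A)\quad\text{for every measurable }A.
\end{equation}
Since $\sigma$ has no atoms, it suffices to keep the proportion $\theta$ of $Y$ in each dyadic cube of side $2^{-j}$.

The first lemma replaces the explicit Cantor sets of \cite{ST,Dos}.

\begin{lemma}\label{lem:thin}
Let $K\subset\bO$ be compact with $\sigma(K)>0$. There are an open ball $B$ and a compact set $Z\subset K\cap B$ with $\sigma(Z)>0$ such that every minimal set $E\subset B$ with $TE\subset Z$ is null.
\end{lemma}

\begin{proof}
1. Take a ball $B$ centred on $\bO$, with $\sigma(K\cap B)>0$, whose closure lies in a Lipschitz chart. Then every $E\subset B$ with $P(E)=0$ is null. Put
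\[
S_\rho=\{y\in\Omega\cap B:\dist(y,\bO)\le\rho\},\qquad q_k=1-2^{-k}.
\]
We claim that there are numbers $\rho_k>0$, with $S_{\rho_0}=\Omega\cap B$, and a Borel set $Z_0\subset K\cap B$ of positive measure such that
\begin{equation}\label{eq:trace}
q_k\,\sigma(TE\cap Z_0)\le P(E)\qquad\text{for all }E\subset S_{\rho_k}\text{ and }k\ge0.
\end{equation}
For $k=0$ there is nothing to prove. For $k\ge1$ let $G_\rho$ minimise $P(G)-q_k\sigma(TG)$ among $G\subset S_\rho$; it exists by Lemma \ref{lem:lsc}. Comparison with $\emptyset$ gives $P(G_\rho)-\sigma(TG_\rho)\le-2^{-k}\sigma(TG_\rho)$. Since $G_\rho\to\emptyset$ as $\rho\to0$, Lemma \ref{lem:lsc} shows that $\sigma(TG_\rho)\to0$. Choose $\rho_k$ so that $Y_k=TG_{\rho_k}$ satisfies $\sigma(Y_k)<2^{-k}\sigma(K\cap B)$. For $E\subset S_{\rho_k}$, comparison of $G_{\rho_k}$ with $G_{\rho_k}\cup E$ gives $q_k\sigma(TE\setminus Y_k)\le P(E)$. So we may take $Z_0=(K\cap B)\setminus\bigcup_{k\ge1}Y_k$.

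2. Let $\theta_k=(1+q_k^2)/2$. We construct sets $Z_0\supset Z_1\supset\cdots$ with $\sigma(Z_{k+1})=\theta_k\sigma(Z_k)$ such that
\begin{equation}\tag{$*_k$}
\text{every minimal set $E\subset B$ with $TE\subset Z_k$ is contained in }S_{\rho_k}.
\end{equation}
Condition $(*_0)$ is trivial. Given $Z_k$, take $Y^j$ from \eqref{eq:mix} with $Y=Z_k$ and $\theta=\theta_k$. Suppose that no $Y^j$ can serve as $Z_{k+1}$. Then there are minimal sets $E_j\subset B$ with $TE_j\subset Y^j$ which are not contained in $S_{\rho_{k+1}}$.

By Lemma \ref{lem:density}(i), $|E_j|\ge c\rho_{k+1}^N$, and by $(*_k)$, $E_j\subset S_{\rho_k}$. So a subsequence converges to a set $E\subset S_{\rho_k}$ with $|E|>0$. Minimality gives $P(E_j)\le\sigma(TE_j)$, and hence
\[
P(E_j)-\sigma(TE_j\sd TE)\le2\sigma(TE_j\cap TE)-\sigma(TE)\le2\sigma(Y^j\cap TE)-\sigma(Z_k\cap TE).
\]
By Lemma \ref{lem:lsc}, \eqref{eq:mix} and \eqref{eq:trace},
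\[
P(E)\le(2\theta_k-1)\,\sigma(Z_k\cap TE)=q_k^2\,\sigma(Z_k\cap TE)\le q_kP(E).
\]
Thus $P(E)=0$ and $E$ is null, a contradiction. This completes the induction.

3. Since $\prod_k\theta_k>0$, the set $\bigcap_kZ_k$ contains a compact set $Z$ of positive measure. We may choose the numbers in Step 1 so that $\rho_k\to0$. Then the conditions $(*_k)$ give the assertion.
\end{proof}

On an unbounded domain it is not enough to exclude small minimal sets, because a minimal set with a small trace may be large. For instance, $\{x_N>1\}$ is minimal in $\{x_N>0\}$ and has empty trace. The next lemma shows that a local obstruction nevertheless leads to nonexistence.

\begin{lemma}\label{lem:local}
Let $Z\subset\bO$ be compact with $\sigma(Z)>0$, and let $r_0>0$. For $x\in Z$ and $k\in\mathbb N$ let $b_{x,k}:\bO\to[0,1]$ be a Borel function vanishing outside $B(x,1/k)$. Suppose that for no $x$, $k$ and $t\in(0,1)$ is there a minimal set $E\subset B(x,r_0)$ with $TE=\{b_{x,k}>t\}$. Then there is no solution for some datum $f:\bO\to[0,1]$ of the form
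\[
f=\psi+\sum_{x\in X}\pm b_{x,k},\qquad\psi\in C_c^\infty(\R^N),\quad X\subset Z\text{ finite}.
\]
\end{lemma}

\begin{proof}
Suppose that all such data admit solutions.

1. Let $\psi\in C_c^\infty(\R^N;[0,1])$, and let $U_0,U_1$ be the interiors of $\{\psi=0\}$ and $\{\psi=1\}$. We will find $t\in(0,1)$ and an $A$-minimal set $E$, where $A=\bO\cap\{\psi>t\}$, which takes the wrong boundary value on $Z$:
\begin{equation}\label{eq:wrong}
Z\cap(U_0\cup U_1)\subset TE\sd A.
\end{equation}
Let $X_1\subset X_2\subset\cdots$ be finite sets whose union is a dense subset of $Z\cap(U_0\cup U_1)$. Put
\[
f_{l,k}=\psi+\sum_{x\in X_l\cap U_0}b_{x,k}-\sum_{x\in X_l\cap U_1}b_{x,k}.
\]
For fixed $l$ and large $k$ this function takes values in $[0,1]$. By Lemma \ref{lem:levels}, there is one $t\in(0,1)$ such that, for all these $l$ and $k$, we have $\sigma(\{f_{l,k}=t\})=0$ and there is a minimal set $E_{l,k}$ with trace $\{f_{l,k}>t\}$. As $k\to\infty$ these traces converge to $A$. So, along a subsequence, $E_{l,k}$ converges to an $A$-minimal set $E_l$.

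2. We claim that $X_l\cap U_0\subset\spt E_l$. If a point $x$ violates this, choose $r<r_0$ such that $\overline{B(x,2r)}$ lies in $U_0\setminus\spt E_l$ and contains no other point of $X_l$. Lemma \ref{lem:density}(ii), applied in an annulus, shows that $\spt E_{l,k}$ misses $\partial B(x,r)$ for large $k$. Then $E'=E_{l,k}\cap B(x,r)$ and $E''=E_{l,k}\setminus E'$ have disjoint supports, and $TE'=\{b_{x,k}>t\}$. For bounded $F\in\Se$, comparison of $E_{l,k}$ with $F\cup E''$ gives
\[
P(E')\le P(F)+\sigma(TF\sd TE').
\]
So $E'$ is minimal, contrary to the hypothesis. In the same way $X_l\cap U_1\subset\spt E_l^c$, since near $x\in X_l\cap U_1$ the trace of $E_{l,k}^c$ is $\{b_{x,k}>1-t\}$.

Let $E$ be a subsequential limit of $E_l$; it is $A$-minimal. By Lemma \ref{lem:density}(ii) and since supports are closed, $Z\cap U_0\subset\spt E$ and $Z\cap U_1\subset\spt E^c$. Lemma \ref{lem:density}(i) now gives \eqref{eq:wrong}.

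3. Let $Z\subset B_R$, and take $Y^j$ from \eqref{eq:mix} with $Y=\bO\cap B_R$ and $\theta=1/2$. Choose compact subsets of $Y^j$ and of $Y\setminus Y^j$ which together cover $Y$ up to measure $1/j$. Let $\psi_j\in C_c^\infty(\R^N;[0,1])$ equal $1$ near the first and $0$ near the second. Let $A_j$ and $E_j$ be the sets obtained from $\psi_j$ as in \eqref{eq:wrong}, and let $E_j\to E_\infty$ as in Lemma \ref{lem:compact}. For every ball $B\subset B_R$,
\[
\liminf_jJ_{A_j}(E_j,B)\ge\sigma(Z\cap B),\qquad\lim_jJ_{A_j}(E_\infty,B)=P(E_\infty,B)+\tfrac12\sigma(B).
\]
By \eqref{eq:limsup} with $F=E_\infty$, for every $x\in Z$ and a.e.\ small $r$,
\[
\sigma(Z\cap B(x,r))\le P(E_\infty,B(x,r))+\tfrac12\sigma(B(x,r)).
\]
The measures $P_{E_\infty}$ and $\sigma$ are mutually singular. Differentiating with respect to $\sigma$ gives $1\le1/2$ at a.e.\ point of $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (b)$\Rightarrow$(c)]
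1. Suppose that $\sigma(D)>0$. Apply Lemma \ref{lem:thin} to a compact subset of $D$ of positive measure, and replace $Z$ by the support of $\sigma|_Z$. Then the sets $Z\cap B(x,1/k)$, $x\in Z$, have positive measure. So their characteristic functions $b_{x,k}$ satisfy the hypothesis of Lemma \ref{lem:local} with $r_0=\dist(Z,\partial B)$. The resulting datum is continuous at every point outside $Z\subset D$, which contradicts (b).

2. Let $O_r$ be the set of $y\in\bO$ such that $y\notin\spt C^c$ for some barrier $C$ of diameter at most $r$. These sets are relatively open and increase with $r$, and their intersection is the set of regular points. Suppose that this set does not have full measure. Then there are $r_0>0$ and a compact set $Z\subset\bO\setminus O_{2r_0}$ with $\sigma(Z)>0$. Again we may assume that $Z$ is the support of $\sigma|_Z$.

Let $b_{x,k}\in C_c^\infty(B(x,1/k);[0,1])$ equal $1$ in a neighbourhood $U$ of $x$. A minimal set $E\subset B(x,r_0)$ with $TE=\{b_{x,k}>t\}$ would be a barrier. By Lemma \ref{lem:density}(i) applied to $E^c$, a.e.\ point of $U\cap\bO$ would lie outside $\spt E^c$, hence in $O_{2r_0}$. This is impossible, as $\sigma(Z\cap U)>0$. So Lemma \ref{lem:local} yields a smooth compactly supported datum without a solution, contradicting (b).
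\end{proof}

\subsection{Examples}

We now translate regularity into geometric terms. By $H$ we denote the sum of the principal curvatures of $\bO$, with the sign for which it is positive on a ball.

\begin{proposition}\label{prop:examples}
Every point of $\bO$ is regular in each of the following cases:
\begin{enumerate}
\item[(1)] $\Omega$ is bounded and satisfies the barrier condition of \cite[Definition 3]{JMN};
\item[(2)] $\phi$ is any norm and $\Omega$ is strictly convex;
\item[(3)] $\phi$ is the Euclidean norm, $\bO$ is of class $C^2$, and $\{H>0\}$ is dense in $\bO$.
\end{enumerate}
If in (3) the set $\{H>0\}$ is not dense, then a nonempty open subset of $\bO$ contains no regular point.
\end{proposition}

\begin{proof}
1. Fix $x\in\bO$ and a small ball $B=B(x,r)$. Let $C$ minimise $P(C)-\sigma(TC)$ among subsets of $\Omega\cap B$; then $C$ is a barrier. The set $V=\Omega\setminus C$ minimises the full $\phi$-perimeter in $\R^N$ among subsets of $\Omega$ which agree with $\Omega$ outside $B$. The barrier condition says that the boundary of such a set misses $\bO\cap B$. Hence $x\notin\spt V$, and $x$ is regular.

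2. Let $n$ be the inner unit normal of a supporting hyperplane at $x$, and let $C=\{y\in\Omega:(y-x)\cdot n<s\}$. By strict convexity, $C$ shrinks to $x$ as $s\to0$. Choose $p\in\R^N$ with $p\cdot n=\phi(n)$ and $p\cdot\xi\le\phi(\xi)$ for all $\xi$. For $F\subset C$ the Gauss--Green formula gives
\[
P(C)=-p\cdot D\chi_C(\Omega)=-p\cdot D\chi_F(\Omega)-\int_{TC\setminus TF}p\cdot\nu\,d\Ha^{N-1}\le P(F)+\sigma(TC\setminus TF).
\]
So $C$ is a barrier.

3. Let $\Omega=\{y_N>h(y')\}$ in $Q=\{|y'-x'|<\delta,\ |y_N-h(y')|<\delta\}$. The unit field $z(y)=\nu(y',h(y'))$ satisfies $\dv z(y)=H(y',h(y'))$.

Suppose that $\{H>0\}$ is dense. Then $\dv z\ge0$, so intersecting with $\Omega$ does not increase the perimeter in $Q$ of a set which agrees with $\Omega$ outside a compact subset of $Q$. Therefore, for $B\Subset Q$, the set $V$ defined as in Step 1 is perimeter minimising in $B$ without constraint. Suppose that $x\in\spt V$. The tangent cones of $V$ at $x$ lie in a half-space, so they are half-spaces and $\partial V$ is smooth near $x$ (see \cite{Giu}). By Hopf's maximum principle, $\partial V=\bO$ near $x$. Thus $H=0$ near $x$, a contradiction.

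If $\{H>0\}$ is not dense, choose $Q$ with $\dv z\le0$. A barrier $C\Subset Q$ satisfies
\[
P(C)\le\sigma(TC)=\int_C\dv z\,dy+\int_\Omega z\cdot dD\chi_C\le P(C).
\]
So $D\chi_C=z|D\chi_C|$, and in $\Omega\cap Q$ the function $\chi_C$ depends only on $y_N-h(y')$. As $C\Subset Q$, it is null.
\end{proof}

In particular, the curvature condition of \cite{SWZ} is exactly what is needed on unbounded domains as well.

\begin{corollary}
Let $\phi$ be the Euclidean norm and let $\bO$ be of class $C^2$. Then every a.e.\ continuous $f:\bO\to\R$ admits a solution if and only if $\{H>0\}$ is dense in $\bO$.
\end{corollary}

\begin{example}\label{ex:halfspace}
Let $\Omega=\{x\in\R^4:x_4>-(1+|x'|^2)^{-1/2}\}$. With $r=|x'|$ we have
\[
H=r^{-2}\frac{d}{dr}\,\frac{r^3}{\sqrt{(1+r^2)^3+r^2}}>0,
\]
so all a.e.\ continuous data admit solutions. However, $k\max\{x_4,0\}$ is a solution with datum $0$ for every $k$. Thus existence cannot be deduced here from a local bound valid for all solutions.
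\end{example}

Theorem \ref{thm:construction} can also be combined with local results on attainment of boundary values. We use the following case of \cite[Theorem 1.1]{Mey}. Let $\Omega'$ be a bounded Lipschitz domain, and let $U\subset\partial\Omega'$ be an open $C^2$ piece with $C^2$ relative boundary and $\inf_UH>0$. Suppose that $f'\in L^1(\partial\Omega')$ belongs to $BV(U)$, or to $W^{\alpha,p}(U)$ with $0<\alpha<1$ and $2\le\alpha p<\infty$. Then every bounded minimiser of $\int_{\Omega'}|Dv|+\int_{\partial\Omega'}|Tv-f'|\,d\Ha^{N-1}$ satisfies $Tv=f'$ on $U$.

\begin{corollary}\label{cor:bv}
Let $\phi$ be the Euclidean norm and let $\bO$ be of class $C^2$ with $H>0$. Then every $f$ in $BV_{loc}(\bO)$, or in $W^{\alpha,p}_{loc}(\bO)$ with $\alpha,p$ as above, admits a solution.
\end{corollary}

\begin{proof}
Take $u\in BV_{loc}(\overline\Omega)$ from Theorem \ref{thm:construction}, and let $u_k,f_k$ be the truncations of $u,f$ at $\pm k$. Let $\Omega'$ be the intersection of $\Omega$ with a small coordinate cylinder. By (i) and the coarea formula, $u_k$ minimises the above functional, with $f'=f_k$ on $\partial\Omega'\cap\bO$ and $f'$ equal to the trace of $u_k$ elsewhere. So $Tu_k=f_k$ near every boundary point and for every $k$.
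\end{proof}

\section{Results for unbounded domains}\label{sec:unbounded}

By Theorem \ref{thm:main}, existence does not depend on the shape of $\Omega$ at infinity. Uniqueness does, through the case $p=1$ of the notion of $p$-parabolicity (see \cite{Tro}).

\begin{definition}
The set $\Omega$ is \emph{parabolic} with respect to $\phi$ if there are bounded sets $G_k\in\Se$ with $G_k\supset\Omega\cap B_k$ and $P(G_k)\to0$.
\end{definition}

Recall that $P$ counts only the part of the boundary inside $\Omega$. In particular, bounded domains are parabolic.

\begin{theorem}\label{thm:unique}
Let $\phi$ be the Euclidean norm. Suppose that $\bO$ is connected and that $\Ha^{N-2}$-a.e.\ point of $\bO$ is regular. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every $f:\bO\to\R$ whose discontinuity set is $\Ha^{N-2}$-null admits exactly one solution.
\item[(b)] Every $f\in C^\infty(\R^N;[0,1])$ admits exactly one solution.
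\item[(c)] $\Omega$ is parabolic.
\end{enumerate}
If they hold, then the solution in (a) is continuous in $\Omega$, and it tends to $f(x)$ at every regular continuity point $x$.
\end{theorem}

Here $\Omega$ is connected, because each boundary point has a neighbourhood which meets exactly one component of $\Omega$. The implication (a)$\Rightarrow$(b) is trivial. The other two are proved in the following subsections.

\subsection{Nonuniqueness of minimisers}

The implication (b)$\Rightarrow$(c) holds for all metric integrands, and in a stronger form.

\begin{theorem}\label{thm:nonunique}
Let $\phi$ be a metric integrand. Suppose that $\Omega$ is connected and not parabolic, and that $\Ha^{N-1}$-a.e.\ point of $\bO$ is regular. Then for every open $V\Subset\Omega$ there is $f\in C^\infty(\R^N;[0,1])$ such that, for every $a\in[0,1]$, some solution with datum $f$ equals $a$ in $V$.
\end{theorem}

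\begin{proof}
1. Let $\mathcal W$ be the class of $w\in BV_{loc}(\overline\Omega)$ with bounded support and values in $[0,1]$. We claim that if $w_j\in\mathcal W$ and $\int_\Omega|Dw_j|_\phi\to0$, then $w_j\to0$ in $L^1_{loc}(\Omega)$.

Otherwise a subsequence converges a.e.\ to a constant $\beta>0$. By the coarea formula there are $\tau_j\in(0,\beta/2)$ such that the bounded sets $F_j=\{w_j>\tau_j\}$ satisfy $P(F_j)\to0$; moreover $F_j\to\Omega$. For each $k$ we can choose $r_j\in(k,k+1)$ with
\[
P\big(F_j\cup(\Omega\cap B_{r_j})\big)\le P(F_j)+\Lambda\Ha^{N-1}(F_j^c\cap\partial B_{r_j})\to0.
\]
Then $\Omega$ is parabolic, a contradiction.

By Lemma \ref{lem:density}(i), there are an open set $V'\Subset\Omega$ and $\delta>0$ such that $|E\cap V'|\le2\delta$ implies $|E\cap V|=0$ whenever $E$ is $A$-minimal for some $A$. By the claim, we can fix $\eps\in(0,\delta)$ such that
\begin{equation}\label{eq:hyp}
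w\in\mathcal W,\quad\int_\Omega|Dw|_\phi\le4\eps\qquad\Longrightarrow\qquad\int_{V'}w\,dx\le\delta.
\end{equation}

2. We construct $f$. The family $\mathcal K=\{E\in\Se:P(E,B_k)\le L_k\text{ for all }k\}$, with $L_k$ from \eqref{eq:bound}, is compact and metrisable. Let $(\zeta_i)_{i\ge1}$ be a locally finite smooth partition of unity on $\R^N$ with compact supports. Fix $i$ and $F\in\mathcal K$. By Lemma \ref{lem:lsc}, all $E$ in a neighbourhood of $F$ in $\mathcal K$ satisfy
\begin{equation}\label{eq:net}
\begin{gathered}
\int_{E\sd F}\big(\zeta_i+\phi(x,\nabla\zeta_i)\big)\,dx\le2^{-i}\eps,\\
\int\zeta_i\,dP_F+\int_{TE\sd TF}\zeta_i\,d\sigma\le\int\zeta_i\,dP_E+2^{-i}\eps.
\end{gathered}
\end{equation}
So there is a finite family $\mathcal F_i\subset\mathcal K$, containing $\emptyset$, such that each $E\in\mathcal K$ satisfies \eqref{eq:net} with some $F\in\mathcal F_i$.

On each cube of the unit lattice, only finitely many of the atomless measures $\zeta_i\chi_{TF}\,\sigma$, $F\in\mathcal F_i$, are nonzero. By Lyapunov's convexity theorem, applied in each cube, one Borel set $A\subset\bO$ bisects all of them. In other words, $h=2\chi_A-1$ satisfies
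\begin{equation}\label{eq:bisect}
\int_{TF}\zeta_ih\,d\sigma=0\qquad\text{for all $i$ and all }F\in\mathcal F_i.
\end{equation}
Choose closed sets $K_1\subset A$ and $K_0\subset A^c$ with $\sigma(\bO\setminus(K_0\cup K_1))\le\eps$. Let $f\in C^\infty(\R^N;[0,1])$ equal $0$ on $K_0$ and $1$ on $K_1$.

3. Fix $a\in[0,1]$ and run the construction in the proof of Theorem \ref{thm:construction} for the datum $f-a$. For $t>0$ put $E=E_{t,n}$ and $A'=\{f-a>t\}$; then $A'\cap K_0=\emptyset$. For $t<0$ put $E=E_{t,n}^c$ and $A'=\{f-a\le t\}$; then $A'\cap K_1=\emptyset$. In both cases $E$ minimises $J_{A'}(\cdot,B_{n+1})$ among subsets of $B_n$. Comparison with the sets $E\setminus B_r$ gives $E\in\mathcal K$, and comparison with $\emptyset$ gives
\begin{equation}\label{eq:empty}
P(E)\le\int_{TE}(2\chi_{A'}-1)\,d\sigma\le\Big|\int_{TE}h\,d\sigma\Big|+2\eps.
\end{equation}

4. Choose $F_i\in\mathcal F_i$ satisfying \eqref{eq:net}, with $F_i=\emptyset$ whenever $\operatorname{supp}\zeta_i$ misses $\overline{B_n}$. Then $w=\sum_i\zeta_i\chi_{F_i}$ belongs to $\mathcal W$, and $\|w-\chi_E\|_{L^1(\Omega)}\le\eps$. Since $\sum_i\nabla\zeta_i=0$,
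\[
Dw=\sum_i\zeta_iD\chi_{F_i}+\sum_i(\chi_{F_i}-\chi_E)\nabla\zeta_i\,dx.
\]
Using \eqref{eq:net}, \eqref{eq:bisect} and \eqref{eq:empty} in turn, we obtain
\[
\int_\Omega|Dw|_\phi\le P(E)-\sum_i\int_{TE\sd TF_i}\zeta_i\,d\sigma+2\eps\le P(E)-\Big|\int_{TE}h\,d\sigma\Big|+2\eps\le4\eps.
\]
By \eqref{eq:hyp}, $|E\cap V'|\le2\delta$. This bound passes to the limit $n\to\infty$. By the choice of $\delta$, we get $|E_t\cap V|=0$ for $t>0$ and $|E_t^c\cap V|=0$ for $t<0$. So the solution $u$ constructed for $f-a$ vanishes in $V$, and $u+a$ is the required solution.
\end{proof}

\begin{corollary}
Let $\phi$ be a norm and let $\Omega$ be unbounded and strictly convex. Then some smooth bounded datum admits a continuum of solutions.
\end{corollary}

\begin{proof}
The set $\Omega$ contains $B+[0,\infty)e$ for some ball $B$ of radius $r$ and some unit vector $e$. Slicing in the direction $e$ shows that $P(G)\ge c(N)\lambda r^{N-1}$ for every bounded $G\supset B$. So $\Omega$ is not parabolic, and Proposition \ref{prop:examples} and Theorem \ref{thm:nonunique} apply.
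\end{proof}

Thus nonuniqueness does not require a cone inside $\Omega$. It occurs also for domains contained in a half-strip.

\subsection{Uniqueness and continuity of minimisers}

In this subsection we assume the hypotheses of Theorem \ref{thm:unique} and that $\Omega$ is parabolic. We fix $f$ as in (a) and write $A_t=\{f>t\}$.

For a minimal set $E$ let $\partial_\Omega E=\Omega\cap\spt E\cap\spt E^c$; this is the support of $D\chi_E$ in $\Omega$. We use two classical facts. First, $\partial_\Omega E$ is a smooth hypersurface outside a relatively closed, nowhere dense singular set, which is empty for $N\le7$ and has dimension at most $N-8$ otherwise \cite{Giu}. The second is the strong maximum principle (\cite{Sim}, \cite[Theorem 2.2]{SWZ}): if $E\subset F$ are minimal, then $\partial_\Omega E$ and $\partial_\Omega F$ coincide near each common point. Consequently, a connected subset of one of these boundaries which meets the other is contained in it.

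Let $G_k^*$ be the union of $TG_k$ and the set of points of $\Omega$ at which $G_k$ has density one. If $E$ is $A$-minimal, then for every $F\in\Se$, without any restriction on $E\sd F$,
\begin{equation}\label{eq:cut}
J_A(E,G_k^*)\le J_A(F,G_k^*)+P(G_k).
\end{equation}
To see this, compare $E$ with $(F\cap G_k)\cup(E\setminus G_k)$. The essential boundary of this set agrees with that of $F$ where $G_k$ has density one, and with that of $E$ where $G_k$ has density zero. The remaining points of $\Omega$ form a set of $\Ha^{N-1}$-measure $P(G_k)$.

\begin{lemma}\label{lem:lattice}
If $E,F$ are minimal and $TE\subset TF$, then $E\cap F$ and $E\cup F$ are minimal and $P_{E\cap F}+P_{E\cup F}=P_E+P_F$.
\end{lemma}

\begin{proof}
The measure $\mu=P_E+P_F-P_{E\cap F}-P_{E\cup F}$ is nonnegative. Suppose that bounded perturbations of $E\cap F$ and $E\cup F$ lower $J_{TE}$ and $J_{TF}$ by $\gamma\ge0$ and $\gamma'\ge0$ respectively; trivial perturbations are allowed. Use them in \eqref{eq:cut} as competitors for $E$ and $F$, and add the two inequalities. For large $k$ we get $\mu(B_k)+\gamma+\gamma'\le2P(G_k)$. Hence $\mu=0$ and $\gamma=\gamma'=0$.
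\end{proof}

\begin{lemma}\label{lem:touch}
Let $s<t$, and let $E\subset F$ be minimal sets with $TE=A_t$ and $TF=A_s$. Then $\partial_\Omega E\cap\partial_\Omega F=\emptyset$.
\end{lemma}

\begin{proof}
1. Suppose not. By the maximum principle, some connected component $\Sigma$ of the smooth part of $\partial_\Omega E$ is contained in $\partial_\Omega F$. Fix $y\in\Sigma$. We claim that $\overline\Sigma$ contains no regular point $x\in\bO$ at which $f$ is continuous.

At such a point $f(x)>s$ or $f(x)<t$. So for $G=F$ or for $G=E^c$ we have $\bO\cap B(x,2r)\subset TG$ with some $r<|x-y|$. Take a barrier $C\subset B(x,r)$ which contains $\Omega\cap B(x,\rho)$. By \eqref{eq:barrier}, $G\cup C$ is minimal. It contains $G$ and agrees with $G$ near $y$, so the maximum principle gives $\Sigma\subset\partial_\Omega(G\cup C)$. Hence $\Sigma$ misses $B(x,\rho)$, as claimed.

2. The closed set $Y=\overline\Sigma\setminus\Sigma$ lies in the union of $\bO$ and the singular set of $\partial_\Omega E$. By Step 1, $\Ha^{N-2}(Y)=0$. Oriented by the normal of $E$, the hypersurface $\Sigma$ is a locally rectifiable current in $\R^N$. Its boundary is a locally flat $(N-2)$-chain supported in $Y$, and therefore vanishes by \cite[4.1.20]{Fed}. Consequently $(D\chi_E)|_\Sigma=Dv$ for some $v\in BV_{loc}(\R^N)$.

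The function $v$ is locally constant outside $\overline\Sigma$. A closed $\Ha^{N-2}$-null set does not disconnect a connected Lipschitz manifold of dimension $N-1$, so $\bO\setminus Y$ is connected. After subtracting a constant, we may thus assume that $v=0$ near every point of $\bO\setminus Y$.

3. The function $w=\chi_E-v\in BV_{loc}(\overline\Omega)$ satisfies $Tw=\chi_{TE}$ and $|Dw|=P_E|_{\Omega\setminus\Sigma}$. For a.e.\ $\tau\in(0,1)$ the set $\{w>\tau\}$ lies in $\Se$ and has trace $TE$. Insert it in \eqref{eq:cut} and integrate over $\tau$. This gives
\[
P(E,G_k^*)\le P(E,G_k^*\setminus\Sigma)+P(G_k).
\]
Hence $\Ha^{N-1}(\Sigma\cap B_k)\le P(G_k)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}, (c)$\Rightarrow$(a) and continuity]
1. A solution exists by Theorem \ref{thm:main}. Let $u,v$ be two solutions, and let $s<t$ be levels at which Lemma \ref{lem:levels} applies to both. Put $E=\{u>t\}$ and $F=\{v>s\}$. By Lemma \ref{lem:lattice}, the sets $E'=E\cap F$ and $F'=E\cup F$ are minimal, with traces $A_t$ and $A_s$, and
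\[
\partial_\Omega E\cup\partial_\Omega F=\partial_\Omega E'\cup\partial_\Omega F'.
\]
Lemma \ref{lem:touch} applies to each of the pairs $E\subset F'$, $E'\subset F$ and $E'\subset F'$. It shows that $\partial_\Omega E\subset\partial_\Omega E'$, that $\partial_\Omega F\subset\partial_\Omega F'$, and that $\partial_\Omega E'\cap\partial_\Omega F'=\emptyset$. The measure
\[
D\chi_{E\setminus F}=D\chi_E-D\chi_{E'}=D\chi_{F'}-D\chi_F
\]
is therefore supported in each of two disjoint sets, so it vanishes. Since $\Omega$ is connected and $E\setminus F$ has empty trace, $|E\setminus F|=0$. Letting $s,t$ run through a countable dense set of levels gives $u\le v$, and by symmetry $u=v$.

2. In particular, $u$ is the function from Theorem \ref{thm:construction}. So it is locally bounded and has the stated boundary limits. Suppose that its essential lower and upper limits differ at some $y\in\Omega$. Choose levels $s<t$ between them to which Lemma \ref{lem:levels} applies. Then $y\in\partial_\Omega\{u>t\}\cap\partial_\Omega\{u>s\}$, contrary to Lemma \ref{lem:touch}. Hence $u$ has a continuous representative.
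\end{proof}

\begin{example}
For $N\ge3$ let $\Omega=\{|x'|<\rho(x_N)\}$, where $\rho(s)=(1+s^2)^{-1/2}$. Since $\rho\rho''<1\le N-2$, the boundary has positive mean curvature. The sets $\Omega\cap\{|x_N|<k\}$ show that $\Omega$ is parabolic. So on this unbounded domain every continuous datum, however fast it grows or oscillates, has exactly one solution, and the solution belongs to $C(\overline\Omega)$.
\end{example}

\begin{remark}
In Theorem \ref{thm:unique}(a), zero $\Ha^{N-2}$-measure cannot be weakened to finite $\Ha^{N-2}$-measure, even for a ball; see \cite[Example 2.7]{MRS} for $N=2$ and \cite[Example 3.12]{Gor} for $N=3$. The implication (c)$\Rightarrow$(a) uses the regularity theory and the strong maximum principle for area-minimising boundaries, and we do not claim it for general $\phi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. Amar, G. Bellettini, \emph{A notion of total variation depending on a metric with discontinuous coefficients}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 91--133.

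\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AG} G. Anzellotti, M. Giaquinta, \emph{Funzioni BV e tracce}, Rend. Sem. Mat. Univ. Padova 60 (1978), 1--21.

\bibitem{BGG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{Dos} M. Dos Santos, \emph{Characteristic functions on the boundary of a planar domain need not be traces of least gradient functions}, Confluentes Math. 9 (2017), 65--93.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Giu} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{Gor} W. G\'orny, \emph{Existence of minimisers in the least gradient problem for general boundary data}, Indiana Univ. Math. J. 70 (2021); arXiv:1811.11138. Statement numbers refer to the arXiv version.

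\bibitem{Gor2} W. G\'orny, \emph{On the definition of functions of least gradient}, arXiv:2612.37365.

\bibitem{GM} W. G\'orny, J. M. Maz\'on, \emph{Functions of least gradient}, Birkh\"auser, 2024.

\bibitem{JMN} R. L. Jerrard, A. Moradifam, A. I. Nachman, \emph{Existence and uniqueness of minimizers of general least gradient problems}, J. Reine Angew. Math. 734 (2018), 71--97.

\bibitem{Kli} J. Kline, \emph{Non-locality, non-linearity, and existence of solutions to the Dirichlet problem for least gradient functions in metric measure spaces}, Rev. Mat. Iberoam. 39 (2023), 1567--1598.

\bibitem{LMSS} P. Lahti, L. Mal\'y, N. Shanmugalingam, G. Speight, \emph{Domains in metric measure spaces with boundary of positive mean curvature, and the Dirichlet problem for functions of least gradient}, J. Geom. Anal. 29 (2019), 3176--3220.

\bibitem{Maz} J. M. Maz\'on, \emph{The Euler--Lagrange equation for the anisotropic least gradient problem}, Nonlinear Anal. Real World Appl. 31 (2016), 452--472.

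\bibitem{MRS} J. M. Maz\'on, J. D. Rossi, S. Segura de Le\'on, \emph{Functions of least gradient and 1-harmonic functions}, Indiana Univ. Math. J. 63 (2014), 1067--1084.

\bibitem{Mey} D. Meyer, \emph{On the attainment of boundary data in variational problems with linear growth}, arXiv:2510.01515.

\bibitem{Sim} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.

\bibitem{ST} G. S. Spradlin, A. Tamasan, \emph{Not all traces on the circle come from functions of least gradient in the disk}, Indiana Univ. Math. J. 63 (2014), 1819--1837.

\bibitem{SWZ} P. Sternberg, G. Williams, W. P. Ziemer, \emph{Existence, uniqueness, and regularity for functions of least gradient}, J. Reine Angew. Math. 430 (1992), 35--60.

\bibitem{Tro} M. Troyanov, \emph{Parabolicity of manifolds}, Siberian Adv. Math. 9 (1999), 125--150.

\end{thebibliography}

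\end{document}
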